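\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H_{\mathcal T}}
\newcommand{\HM}{H_{\mathcal M}}
\newcommand{\XX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fU}{\mathfrak U}
\newcommand{\tom}{\tilde\omega}
\newcommand{\tOm}{\tilde\Omega}
\newcommand{\nt}{\tilde N}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cl}{cl}
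\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Car}{Car}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Integral toric regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Tate's parametrization $E(K)=K^\times/q^{\Z}$ of an elliptic curve with split multiplicative reduction holds over complete fields of every characteristic. It also involves no denominators, so the roots of unity of $K$ are visible in it. The same is true of P\'al's regulator on $K_2$ of a Mumford curve \cite{Pal}. The general theory of which these are the first examples has so far had neither feature. The purpose of this paper is to supply both.

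To a variety $X$ with totally degenerate reduction over a $p$-adic field, Raskind and Xarles \cite{RX1,RX2} attached finitely generated groups $T^i_j$, computed from the Chow groups of the strata of the special fiber. They used them to build $p$-adic intermediate Jacobians, with an Abel--Jacobi map that exists after tensoring with $\Q$ \cite[Remark 17(i)]{RX2}. Besser and Raskind \cite{BR} passed to higher motivic cohomology and constructed a \emph{toric regulator}
\[
 \HM^{k+1}(X,\Z(r))_0\longrightarrow
 \coker\bigl(\nt: T_r^{k-2r}\to T_{r-1}^{k+2-2r}\otimes K^\times\bigr).
\]
Their main theorem \cite[Theorem 1.14]{BR} has three restrictions. It assumes a conjectural compatibility with Sreekantan's regulator; the construction is still conditional in the later account \cite[\S7]{Be}. It gives the map only after multiplication by an unspecified integer, and the possibility of a canonical root is raised in \cite[Remark 1.15]{BR}. Finally, it depends on $p$-adic Hodge theory, so it does not reach function fields, where the relations with $L$-values in higher $K$-theory mentioned in \cite{BR} are found.

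We remove the three restrictions together. Over \emph{every} complete discretely valued field with perfect residue field, including $\mathbb F_q((t))$ and $\mathbb C((t))$, we construct unconditionally a canonical toric regulator with \emph{integral} coefficients (Theorem~\ref{main}). Like integral Deligne cohomology, its target is an extension of a group of ``Hodge classes'' by an intermediate Jacobian. Over a $p$-adic field it is a canonical root of the regulator of Besser and Raskind. If the $T^i_j$ are torsion free, it takes values in their torus, and all their auxiliary integers can be taken to be $1$ (Corollary~\ref{root}). For $K_2$ of a Mumford curve over a local field of either characteristic it is exactly P\'al's regulator (Theorem~\ref{pal}). This comparison was proved away from $p$, and conjectured at $p$, in \cite[Theorem 3.6]{BR}.

We assume that the strata of the special fiber have Tate motives. This covers toric and cellular strata, which is the setting in which the conjecture assumed in \cite{BR} is formulated \cite[Proposition 2.4, Definition 2.5]{BR}. We do not treat the strata with torsion in their cohomology that the definition in \cite{RX1} also allows. Nor do we treat non-discrete valuations. As in \cite{BR}, the constructions are attached to a given semi-stable model.

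Our method does not assemble the regulator from its $l$-adic completions. We map motivic cohomology to a module over a ring whose weight $0$ and weight $1$ parts are $\Z$ and $K^\times$, and then discard the part of this ring of higher weight. Several ingredients are borrowed. Filtering such modules by weight goes back to Kriz and May \cite{KM}. The tame part of our module comes from Ayoub's motivic nearby cycles \cite{Ay}, whose module structure and weight complex were studied with rational coefficients by Binda, Gallauer and Vezzani \cite{BGV}. We glue it to a wild part in the manner of Bloch, Esnault and Kerz \cite{BEK}, and we compute the wild part by the method used for ordinary varieties by Bloch--Kato and Hyodo \cite{BK,Hy}. The depth argument that removes the denominators at $p$ is akin to the semi-purity used by Sato \cite{Sa} to construct cycle classes.

\section{The integral toric regulator}\label{sec:main}

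Let $K$ be complete for a discrete valuation, with ring of integers $\OO_K$, maximal ideal $\fm=(\pi)$, absolute Galois group $G$, and perfect residue field $F$ of characteristic $p\ge0$. If $p=0$, an $F$-algebra structure on $\OO_K$ is part of the data. Let $\XX$ be a projective strictly semi-stable $\OO_K$-scheme, with generic fiber $j:X\to\XX$ and special fiber $i:Y=\bigcup Y_a\to\XX$. Near a point lying on $m$ components, $\XX$ is thus smooth over $\OO_K[x_1,\dots,x_m]/(x_1\cdots x_m-\pi)$. Put $Y_I=\bigcap_{a\in I}Y_a$, $Y^{(m)}=\coprod_{|I|=m}Y_I$ and $\bar Y=Y\otimes\bar F$.

\begin{assumption}\label{tate}
The integral Chow motive of each $Y_I$ is a direct sum of Tate motives.
\end{assumption}

If the strata are geometrically toric or cellular, this holds after a finite unramified extension. The assumption says that the diagonal of $Y_I$ is $\sum a_\nu\times b_\nu$ for dual bases $(a_\nu)$, $(b_\nu)$ of $CH^*(Y_I)$. Consequently, in a cohomology theory on which Chow correspondences act, the cohomology of $Y_I$ is free on the $a_\nu$ over that of the point. We use this for motivic cohomology, for the cohomology of the Milnor $K$-sheaves and of the Bloch--Ogus sheaves \cite{Ro}, and for Hodge cohomology \cite{CR}.

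The Chow complexes of \cite[\S3]{RX1} are
\[
 C^i_j=\bigoplus_{k\ge\max(0,i)}CH^{i+j-k}(Y^{(2k-i+1)}).
\]
Their differential is the sum of the alternating restriction maps and the alternating Gysin maps. The monodromy $N:C^i_j\to C^{i+2}_{j-1}$ is the identity on common summands. For an abelian group $\Lambda$ we put $T^i_j(\Lambda)=H^i(C_j^\bullet\otimes\Lambda)$, and $T^i_j=T^i_j(\Z)$. If $T^{i+1}_j$ is torsion free, then $T^i_j(\Lambda)=T^i_j\otimes\Lambda$. We use one sign convention for these complexes in all realizations. Changing it multiplies the summands by signs.

By a \emph{graded ring} we mean an $E_\infty$-algebra $A=(A(r))_{r\ge0}$ in graded complexes of abelian groups or of sheaves. We call $r$ the weight. All tensor products and limits are derived. An ordinary graded-commutative ring $\cL_*$ is viewed as a graded ring with $\cL_r$ in weight $r$ and degree $r$. The truncations $\tau_{\le r}A(r)$ of a graded ring form a graded ring, and their projection to the $H^r(A(r))$ is a ring map.

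Let $B$ be a graded ring with $B(0)=\Z$, and let $B_{\le1}$ be its quotient by the weights $\ge2$. For a $B$-module $A$ put
\[
 T(A)=A\otimes_B\Z,\qquad D(A)=A\otimes_BB_{\le1}.
\]
Filtering a second module $\fg$ by weight gives a finite filtration of $(A\otimes_B\fg)(r)$ with graded pieces
\begin{equation}\label{weights}
 T(A)(r-a)\otimes\fg(a),\qquad 0\le a\le r.
\end{equation}
In particular, there is an exact triangle
\begin{equation}\label{triangle}
 T(A)(r-1)\otimes B(1)\to D(A)(r)\to T(A)(r).
\end{equation}
Taking $\fg=B$, we also see that $A(r)=T(A)(r)$ if $T(A)$ vanishes in weights $<r$.

In the next three sections we attach to $\XX$ a map of graded rings $A\to A^t$. We write $B\to B^t$ for the map attached to $\Spec\OO_K$, and prove the following.
\begin{enumerate}
\item[(a)] $B(0)=\Z$ and $B(1)=K^\times[-1]$ (Lemma~\ref{base}).
\item[(b)] $(A^t\otimes_{B^t}\Z)(r)=C_r^\bullet[-2r]$ (Proposition~\ref{chow}).
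\item[(c)] $A\otimes_BB^t\to A^t$ is an isomorphism (Proposition~\ref{kunneth}).
\item[(d)] There is a canonical map $R\Gamma(X,\Z(r))\to A(r)$ (Proposition~\ref{lift}).
\end{enumerate}

\begin{definition}\label{def}
Put $D(r)=D(A)(r)$ and $\HH^{k+1}(\XX,\Z(r))=H^{k+1}(D(r))$. The \emph{integral toric regulator}
\[
 \reg:\HM^{k+1}(X,\Z(r))\to\HH^{k+1}(\XX,\Z(r))
\]
is induced by $R\Gamma(X,\Z(r))\to A(r)\to D(r)$.
\end{definition}

\begin{theorem}\label{main}
Under Assumption~\ref{tate}, the following hold for all $k$ and all $r\ge0$.
\begin{enumerate}
\item There is an exact triangle $C^\bullet_{r-1}\otimes K^\times[1-2r]\to D(r)\to C^\bullet_r[-2r]$, and hence an exact sequence
\begin{multline*}
 T_r^{k-2r}\xrightarrow{\nt}T_{r-1}^{k+2-2r}(K^\times)\to\HH^{k+1}(\XX,\Z(r))\\
 \to T_r^{k+1-2r}\xrightarrow{\nt}T_{r-1}^{k+3-2r}(K^\times).
\end{multline*}
Its pushout along $\val:K^\times\to\Z$ is the triangle of $\Cone(N)[-1]$, the integral form of Consani's complex \cite{Co}. In particular $\val\circ\nt=N$.
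\item Write $\cl(\alpha)$ for the image of $\reg(\alpha)$ in $T_r^{k+1-2r}$. For $c\in K^\times$, the class $\reg(\alpha\cup c)$ is the image of $\cl(\alpha)\otimes c$.
\item For every prime $l\ne\operatorname{char}K$, the complex $R\Gamma(X_{\bar K},\Z_l)$ has an increasing $G$-equivariant filtration with $\gr^{\Fil}_j=C_j^\bullet\otimes\Z_l(-j)[-2j]$. There is a commutative square
\[
\xymatrix{R\Gamma(X,\Z(r))\ar[r]\ar[d]_{\reg}&R\Gamma(G,\Fil_r(r))\ar[d]\\
D(r)\ar[r]&R\Gamma(G,(\Fil_r/\Fil_{r-2})(r)).}
\]
Its top arrow lifts the \'etale cycle map. Its bottom arrow belongs to a morphism of triangles which is the Kummer map on $C^\bullet_{r-1}\otimes K^\times$ and the evident map on $C_r^\bullet$. For $K$ finite over $\Q_p$, the induced filtration on cohomology and the identification of its graded pieces are those of \cite{RX1}.
\end{enumerate}
\end{theorem}

\begin{proof}
By (b) and (c), $T(A)(r)=C_r^\bullet[-2r]$. With (a), the triangle in (1) is \eqref{triangle}. Its pushout is computed in Proposition~\ref{chow}. Part (2) follows from \eqref{triangle} and the last statement of Proposition~\ref{lift}. Part (3) is proved in Section~\ref{sec:etale}.
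\end{proof}

Suppose the strata also satisfy the Hodge index theorem, as they do when the reduction is totally degenerate. Then $N$ has finite kernel on $T^i_j$ for $i<0$ \cite[Proposition 1]{RX1}. So $\cl(\alpha)$ is torsion when $k+1<2r$, and it is zero if $T_r^{k+1-2r}$ is torsion free.

To compare with \cite{BR}, put $M_l=H^k(X_{\bar K},\Z_l)$ and $M_l'=(\Fil_rM_l/\Fil_{r-2}M_l)(r)$. Our $\Fil_rM_l$ is denoted $W_{2r-k}M_l$ there. The toric regulator completed at $l$ is obtained in \cite{BR} by lifting the \'etale regulator $\reg_l(\alpha)\in H^1(G,M_l(r))$ to $H^1(G,\Fil_rM_l(r))$, projecting to $H^1(G,M'_l)$, and writing the result as a Kummer class. Integers $n_0,\dots,n_3$ are inserted to make these steps possible.

\begin{corollary}\label{root}
Assume in addition that $K$ is finite over $\Q_p$, that the reduction is totally degenerate, and that $k+1\le2r$. Let $\alpha\in\HM^{k+1}(X,\Z(r))$, and assume that $\alpha$ is homologically trivial if $k+1=2r$.
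\begin{enumerate}
\item Suppose the $T^i_j$ are torsion free. Then $M'_l$ is an extension of $T_r^{k-2r}\otimes\Z_l$ by $T_{r-1}^{k+2-2r}\otimes\Z_l(1)$ with class $\nt$, and $\reg(\alpha)$ is represented by an element $u\in T_{r-1}^{k+2-2r}\otimes K^\times$. For every $l$, including $p$, the class $\reg_l(\alpha)$ lifts uniquely to $H^1(G,\Fil_rM_l(r))$, and the lift maps to the Kummer class of $u$ in $H^1(G,M_l')$. Thus \cite[Theorem 1.14]{BR} holds unconditionally, with $n_0=\dots=n_3=1$.
\item In general, let $n$ kill the torsion of all the $T^i_j$. Then $n^2\reg(\alpha)$ is represented by such a $u$, and the assertions of (1) hold for $n^2\alpha$ with $\Q_l$-coefficients.
\end{enumerate}
\end{corollary}

Part (2) is the precise sense in which $\reg$ is a root of the regulator of \cite{BR} when there is torsion. The corollary is proved in Section~\ref{sec:etale}.

\section{The tame part and the Chow complexes}\label{sec:tame}

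We use the six operations on motivic spectra \cite{Ay} and Spitzweck's motivic cohomology spectrum $H$ \cite{Sp}. This is a commutative ring spectrum, it is stable under pullback, and over a field it is Voevodsky's. Its twists $H(r)$ form a graded ring. For $\XX=\Spec\OO_K$, the $H$-module $i^*j_*H$ is free on $1$ and the symbol $\{\pi\}$. In mixed characteristic this is the purity theorem of \cite{Sp}. In equal characteristic it follows by Popescu's theorem from the case of $\mathbb G_m\subset\mathbb A^1$.

On a smooth $F$-scheme the motivic complex $\Z(q)$ lies in degrees $\le q$, and we write $\cK_q$ for its top cohomology sheaf. This is the unramified Milnor $K$-sheaf. It is generated by symbols at points with infinite residue field \cite{Ke}. If $p>0$, it has no $p$-torsion and $\dlog$ embeds $\cK_q/p$ in $\Omega^q$ \cite{GL}.

Let $\chi(r)$ be the complex of Nisnevich sheaves on $Y$ represented by $i^*j_*H(r)$. Put
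\[
 A^t=R\Gamma(Y,\chi),\qquad \cL_r=\cH^r(\chi(r)),\qquad \cZ(r)=i^{-1}Rj_*\Z(r),
\]
where $i^{-1}$ is restriction of sheaves on the small site. There is a natural map of graded rings $\cZ\to\chi$. It sends the symbol of a unit on $\XX$ to the symbol of its reduction.

\begin{lemma}\label{stalk}
On the locus of points lying exactly on the components $x_1=0,\dots,x_m=0$, the $H$-module $i^*j_*H$ is free on the products $\{x_J\}=\prod_{a\in J}\{x_a\}$, for $J\subset\{1,\dots,m\}$.
\end{lemma}

\begin{proof}
We follow the method of \cite[\S3.3]{Ay}. By smooth base change it suffices to treat the origin of $\XX_m=\{x_1\cdots x_m=\pi\}$. The case $m=1$ was recalled above. For $m>1$, $\XX_m$ is the curve $xx'=w$ over $\XX_{m-1}$, where $w$ is the last coordinate. Its generic fiber is a relative $\mathbb G_m$. Let $J$ be the inclusion of this generic fiber in the closure $W$ of the curve in $\mathbb P^1\times\mathbb P^1\times\XX_{m-1}$, and let $E$ be the restriction of $j_*H$ to the origin of $\XX_{m-1}$.

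The fiber $W_0$ over the origin consists of two projective lines meeting in a node. By proper base change, the cohomology of $J_*H$ on $W_0$ is $E\oplus E\{x\}$. Away from the node, $W$ is smooth over $\XX_{m-1}$ along $W_0$. The complement of the node in $W_0$ consists of two affine lines, and on each of them $J_*H$ is $E\otimes u_*\mathbf 1$, with $u:\mathbb G_m\to\mathbb A^1$. The compactly supported cohomology of $u_*\mathbf 1$ on $\mathbb A^1$ is zero. So the restriction of $J_*H$ to the node is $E\oplus E\{x\}$.

By induction, the module is free on the square-free monomials in $\{\pi\}$ and $m-1$ of the $\{x_a\}$. The relations $\{\pi\}=\sum\{x_a\}$ and $\{x_a,x_a\}=\{-1,x_a\}$ turn this basis into the stated one.
\end{proof}

\begin{proposition}\label{local}
The complex $\chi(r)$ lies in degrees $\le r$. It has a finite increasing filtration $P$, linear over the motivic cohomology of $F$, with
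\[
 P_0\chi(r)=\Tot\Z(r)_{Y^{(\bullet+1)}},\qquad \gr^P_m\chi(r)=\Z(r-m)_{Y^{(m)}}[-m]\quad(m\ge1).
\]
For $m\ge2$ the connecting map $\gr_m\to\gr_{m-1}[1]$ is the alternating Gysin map. The induced filtration on $\cL_r$ has $\gr_m^P\cL_r=\cK_{r-m,Y^{(m)}}$ for $m\ge1$, and the sequence
\begin{equation}\label{cech}
 0\to P_0\cL_r\to\cK_{r,Y^{(1)}}\to\cK_{r,Y^{(2)}}\to\cdots
\end{equation}
is exact. For $\beta\in P_0\cL_*$, the class of $\{x_I\}\beta$ in $\gr^P_{|I|}$ is $\beta|_{Y_I}$. The sheaf $\cL_r$ is generated by symbols locally for the \'etale topology.
\end{proposition}

\begin{proof}
Let $s_a$ be the canonical section of the line bundle $\OO(Y_a)$, and let $u_a$ be the inclusion of the complement of the zero section in its total space. The ring spectrum $H_a=s_a^*u_{a*}H$ on $\XX$ restricts to $H$ on $X$. Purity for the zero section gives a triangle
\[
 H\to H_a\to H_{Y_a}(-1)[-1].
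\]
Where $Y_a$ has equation $x_a$, the fiber coordinate gives a class in $H_a$ that has residue $1$ and restricts to $\{x_a\}$ on $X$. By Lemma~\ref{stalk}, the ring map $\bigotimes_aH_a\to j_*H$ is an isomorphism on every locally closed stratum, so it is an isomorphism.

Let $P$ be the restriction to $Y$ of the tensor product of the two-step filtrations. This gives the formula for $\gr_m^P$, and the formula for $P_0$ is descent for the closed cover by the $Y_a$. For $I$ nonempty and $a\notin I$, the triangle above restricts on $Y_I$ to the Gysin triangle of the divisor $Y_I\cap Y_a$. This identifies the connecting maps.

The henselization of $Y$ at a point $y$ is a union of coordinate hyperplanes in the henselization $Y_\emptyset$ at the origin of an affine space over $k(y)$. Let $h$ be any motivic cohomology group. Setting coordinates equal to zero defines commuting idempotents on $h(Y_\emptyset)$, whose products have images $h(Y_I)$. The cube $I\mapsto h(Y_I)$ is therefore a direct sum of cubes, one for each subset $\Sigma$, which are constant on $\{I:I\cap\Sigma=\emptyset\}$ and zero elsewhere. Hence its \v Cech complex over the nonempty $I$ is exact in positive degrees, and $h(Y_\emptyset)$ surjects onto the cohomology in degree $0$.

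This gives \eqref{cech} and the bound on the degrees. It also shows that a local section of a cohomology sheaf on $Y_I$ extends to a section $\beta$ for $P_0$, and then $\{x_I\}\beta$ lifts it to $P_{|I|}$. So the connecting maps vanish on cohomology sheaves. The remaining assertions follow, the last because $\cK_*(Y_\emptyset)$ is generated by symbols when the residue field is infinite.
\end{proof}

\begin{proposition}\label{chow}
Put $T^t=A^t\otimes_{B^t}\Z$. There are isomorphisms $T^t(r)\simeq C_r^\bullet[-2r]$, independent of $\pi$. They identify the pushout along $\val$ of the triangle \eqref{triangle} for $A^t$ with the triangle of $\Cone(N)[-1]$.
\end{proposition}

\begin{proof}
Put $\kappa=K^M_*(F)$, $A^M=R\Gamma(Y,\cL_*)$ and $B^M=\kappa\oplus\kappa\{\pi\}$. By Proposition~\ref{local} and Assumption~\ref{tate}, $A^M$ and $B^M$ are obtained from $A^t$ and $B^t$ by extending scalars from the motivic cohomology of $F$ to $\kappa$. So $A^M=A^t\otimes_{B^t}B^M$, and we may work with $A^M$.

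We imitate Steenbrink's double complex \cite{St}. As $\{\pi,\pi\}$ need not vanish, we alternate $\pi$ with $-\pi$. Multiplication by $\{\pm\pi\}$ sends $P_m$ into $P_{m+1}$, and on the graded pieces it induces the maps of \eqref{cech}. Therefore the complex
\[
 \cdots\to\cL_{r-1}\xrightarrow{\{\pi\}}\cL_r\xrightarrow{\{-\pi\}}\cL_{r+1}\xrightarrow{\{\pi\}}\cL_{r+2}\to\cdots
\]
is exact, and so is its subcomplex $0\to P_0\cL_{r+1}\to P_1\cL_{r+2}\to\cdots$. The same alternating multiplications give a free resolution of $\kappa=B^M/\{\pi\}$ over $B^M$. The first exactness thus shows that $\cL_*\otimes_{B^M}\kappa$ is the sheaf $\cF_*=\cL_*/\{\pi\}\cL_{*-1}$. The second shows that $\{-\pi\}$ makes
\[
 \cE_r^\bullet=\bigl[\cL_{r+1}/P_0\to\cL_{r+2}/P_1\to\cdots\bigr]
\]
a resolution of $\cF_r$. Filter it by
\begin{equation}\label{Q}
 Q_a\cE_r^k=\text{the image of }P_{a+2k+1}\cL_{r+k+1}.
\end{equation}
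Then
\[
 \gr^Q_{-i}\cE^\bullet_r=\bigoplus_{k\ge\max(0,i)}\cK_{r+i-k,\,Y^{(2k-i+1)}}[-k].
\]
Now $T^t=R\Gamma(Y,\cE_*^\bullet)\otimes_\kappa\Z$. By Assumption~\ref{tate}, $\gr^Q_{-i}T^t(r)$ is $C^i_r$, placed in degree $2r+i$. A filtered complex of this shape is canonically isomorphic to the complex formed by its graded pieces and their connecting maps. These maps are the restrictions coming from $\{\pm\pi\}$ and the Gysin maps of Proposition~\ref{local}. This gives the isomorphism.

The construction can be carried out on a filtered free resolution of $A^M$ over $B^M$. After applying $\otimes_\kappa\Z$, all uniformizers act on it in the same way. So the isomorphism does not depend on $\pi$.

Finally, the pushout along $\val$ is obtained by applying $R\Gamma(Y,-)\otimes_\kappa\Z$ to
\begin{equation}\label{ext}
 0\to\{\pi\}\cL_{*-1}\to\cL_*\to\cF_*\to0 .
\end{equation}
The first term is resolved by the complex $\cE'^\bullet_{r-1}$ formed with $-\pi$ in place of $\pi$. The projections $\cL_{r+k+1}/P_k\to\cL_{r+k+1}/P_{k+1}$ define $\nu:\cE^\bullet_r\to\cE'^\bullet_{r-1}[1]$. Multiplication by $\{-\pi\}$, together with the projection to $\cL_r/P_0$, maps $\cL_r$ to $\Cone(\nu)[-1]$ compatibly with both resolutions. So $\nu$ represents the connecting map of \eqref{ext}. It is the identity on common summands, so it induces $N$.
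\end{proof}

\section{The wild part}\label{sec:wild}

We have $B^t(1)=K^\times/(1+\fm)[-1]$, and we must now restore the principal units. In this section and the next, sheaves are \'etale sheaves on $Y$, and $\cZ(r)$ and $\cL_r$ also denote their \'etale sheafifications. The meaning of $A^t$ is unchanged.

Let $\tom^q$ be the sheaf of log differential forms of $Y$ over $F$, where $F$ has the trivial log structure. Put $\theta=\dlog\pi$ and $\omega^q=\tom^q/\theta\wedge\tom^{q-1}$. Both $\tom^q$ and $\omega^q$ are locally free. Write $Z\omega^q$ and $B\omega^q$ for the closed and exact forms. For $p>0$ let $\omega^q_{\log}$ be the subsheaf generated by symbols. The Cartier operator gives exact sequences \cite{Hy,Ts}
\begin{equation}\label{cartier}
\begin{gathered}
 0\to B\omega^q\to Z\omega^q\xrightarrow{\Car}\omega^q\to0,\\
 0\to\omega^q_{\log}\to Z\omega^q\xrightarrow{1-\Car}\omega^q\to0 .
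\end{gathered}
\end{equation}

At a generic point $\eta$ of $Y$, the stalk of $\cL_*$ is free on $1$ and $\{\pi\}$ over the Milnor $K$-theory of the residue field, so $\dlog$ is defined there. Since $\cL_q$ is generated by symbols and $\tom^q$ embeds in its generic stalks, we obtain a ring map $\dlog:\cL_*\to\tom^*$. It takes $P$ to the filtration by the number of poles, and on the graded pieces it is the usual $\dlog$. If $p>0$, it follows from Proposition~\ref{local} that $\cL_q$ has no $p$-torsion and that $\cL_q/p$ embeds in $\tom^q$.

\begin{lemma}\label{hodge}
The map $\dlog$ induces isomorphisms $T^t(q)\otimes F\simeq R\Gamma(Y,\omega^q)[-q]$. If $p>0$, the sheaves $B\omega^q$ have no cohomology on $Y$ or $\bar Y$, and $T^t(q)\otimes\Z/p\simeq R\Gamma(\bar Y,\omega^q_{\log})[-q]$.
\end{lemma}

\begin{proof}
The map $\dlog$ sends $\cE_q^\bullet$ to Steenbrink's resolution $(\tom^{q+k+1}/P_k)_k$ of $\omega^q$ \cite{St,Mo}, respecting $Q$. On the graded pieces we get the maps $CH^a(Y_I)\otimes F\to R\Gamma(Y_I,\Omega^a)[a]$. They are isomorphisms by Assumption~\ref{tate}.

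Let $p>0$. The isomorphism just obtained factors through a map $\lambda:T^t(q)\otimes F\to R\Gamma(Y,Z\omega^q)[-q]$. Since $\Car$ fixes symbols and $F$ is perfect, $\Car\circ\lambda$ is an isomorphism too. Suppose $B\omega^q$ is acyclic, as it is for $q=0$. Then $\lambda$ is an isomorphism by \eqref{cartier}. So $Z\omega^q\subset\omega^q$ is an isomorphism on cohomology, and $B\omega^{q+1}$ is acyclic. The same holds over $\bar F$. The last assertion follows by comparing \eqref{cartier} with the Artin--Schreier sequence of $\bar F$.
\end{proof}

\begin{lemma}\label{equal}
If $K$ and $F$ have the same characteristic, then $\cZ(r)$ lies in degrees $\le r$ and $\cH^r(\cZ(r))$ is generated by symbols.
\end{lemma}

\begin{proof}
By Popescu's theorem, a strictly local ring $\fo$ of $\XX$ is a filtered colimit of local rings of smooth schemes over the prime field, in which $x_1,\dots,x_m$ are part of a regular system of parameters. The assertions hold for $\fo$ and for its quotients by subsets of the $x_a$. They follow for $\fo[1/x_1\cdots x_m]$ by inverting the $x_a$ one at a time and using the Gysin sequence, since units lift and $\{x_a\}\beta$ has residue $\beta|_{x_a=0}$.
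\end{proof}

In equal characteristic let $\tOm^q$ be the continuous differential forms on $\XX$ over $F$ with log poles along $Y$. Then $\tOm^q/\pi=\tom^q$. Dividing by $\pi^m$ identifies $\pi^m\tOm^\bullet/\pi^{m+1}\tOm^\bullet$ with $\tom^\bullet$, equipped with the differential $d_m=d+m\theta\wedge{}$.

We now define projective systems of sheaves of graded rings $\cS_n\to\cV_n$. If $p=0$, put
\[
 \cS_n(r)=\tOm^{\ge r}/\pi^n,\qquad \cV_n(r)=\tom^{\ge r}.
\]
If $p>0$, let $\Z/p^n(r)_{\et}$ be $\mu_{p^n}^{\otimes r}$ or $W_n\Omega^r_{X,\log}[-r]$, according to the characteristic of $K$, and put
\[
 \psi_n(r)=i^*Rj_*\Z/p^n(r)_{\et},\qquad \cS_n(r)=\tau_{\le r}\psi_n(r),\qquad \cV_n(r)=\cL_r/p^n[-r].
\]
Motivic and \'etale cohomology with coefficients $\Z/p^n(r)$ agree in degrees $\le r$ \cite{Vo,GL}. So $M^r_n:=\cH^r(\cS_n(r))$ equals $\cH^r(\cZ(r)/p^n)$. The map $\cZ\to\chi$ therefore gives $M_n^r\to\cL_r/p^n$, and this defines $\cS_n\to\cV_n$.

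For every $p$ there is a ring map $\chi\to\cL_*\to\cV_n$. Put $S=\varprojlim R\Gamma(Y,\cS_n)$ and $V=\varprojlim R\Gamma(Y,\cV_n)$.

\begin{definition}
The graded ring $A$ is the homotopy fiber product $A^t\times_VS$.
\end{definition}

Let $\fU$ be the fiber of $A\to A^t$, which is also the fiber of $S\to V$. Let $\fu$ be the fiber of $B\to B^t$.

\begin{lemma}\label{base}
We have $\fu(0)=0$, $B(0)=\Z$ and $B(1)=K^\times[-1]$.
\end{lemma}

\begin{proof}
Symbols give a map $K^\times[-1]\to B(1)$, so it is enough to show that $\fu(0)=0$ and $\fu(1)=(1+\fm)[-1]$. For $p=0$ this says that $d:\fm\to\fm\theta$ and $\dlog:1+\fm\to\fm\theta$ are bijective. For $p>0$, the map $\cS_n\to\cV_n$ is an isomorphism in weight $0$, and in weight $1$ its fiber is $(1+\fm\OO_{K^{\ur}})\otimes\Z/p^n[-1]$. The Galois module $1+\fm\OO_{K^{\ur}}$ has no higher cohomology over $F$, and its invariants $1+\fm$ are derived $p$-complete.
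\end{proof}

In mixed characteristic we use the following theorem of Bloch--Kato and Hyodo (\cite[Theorem 1.4]{BK}, \cite[Theorem 1.6]{Hy}). See also \cite[Theorem 3.3]{Sa}, and \cite{Ts} for log smooth families such as the base changes below.

\begin{theorem}\label{bkh}
Let $K$ have mixed characteristic. Let $K'/K^{\ur}$ be finite, with uniformizer $\pi'$ and absolute ramification index $e$. The sheaves $M_n'^q$ attached to $\XX\otimes\OO_{K'}$ are generated by symbols. Let $U^m\subset M'^q_1$ be generated by the symbols with first entry in $1+\pi'^m\OO$. Then:
\begin{enumerate}
\item $M'^q_1/U^1$ is, via $\dlog$, an extension of $\omega^q_{\log}$ by $\{\pi'\}\omega^{q-1}_{\log}$.
\item For $0<m<pe/(p-1)$, the rule $\{1+\pi'^ma,b_1,\dots,b_{q-1}\}\mapsto a\dlog\{b_1,\dots,b_{q-1}\}$ maps $U^m/U^{m+1}$ onto $\omega^{q-1}/B\omega^{q-1}$ if $p\nmid m$, and onto $\omega^{q-1}/Z\omega^{q-1}$ if $p\mid m$. The kernel is $\omega^{q-2}/Z\omega^{q-2}$.
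\item $U^m=0$ for $m\ge pe/(p-1)$.
\end{enumerate}
\end{theorem}

Here is the analogue in characteristic $p$. By Lemma~\ref{equal}, $M^q_n$ is generated by symbols. Hence $M_1^q$ is the sheaf of closed forms in $\tOm^q$ fixed by $\Car$. Put $U^m=M_1^q\cap\pi^m\tOm^q$.

\begin{lemma}\label{charp}
Let $K$ have characteristic $p>0$. For $m\ge1$ there is an exact sequence
\[
 0\to\theta\wedge(m\,Z\omega^{q-1}+B\omega^{q-1})\to U^m/U^{m+1}\to B\omega^q\to0 ,
\]
and $\varprojlim_mR\Gamma(Y,U^m)=0$.
\end{lemma}

\begin{proof}
We claim that $U^m/U^{m+1}\subset\tom^q$ equals $d_m\tom^{q-1}$. The symbols with first entry $1+\pi^ma$ give one inclusion. For the other, let $\pi^m\xi\in U^m$. Then $\xi\bmod\pi$ is $d_m$-closed.

If $p\nmid m$, the complex $(\tom^\bullet,d_m)$ is exact. Indeed, it is resolved by the complexes $\tom^\bullet\otimes\OO_{Y_I}$, and on these, contraction with $x_a\partial/\partial x_a$ for some $a\in I$ is a null-homotopy of multiplication by $m$. If $p\mid m$, then $\xi$ is closed and $\Car\xi=\pi^{m-m/p}\xi$. Choose a closed $\xi'$ with $\Car\xi=\pi\Car\xi'$. Then $\xi-\pi^p\xi'$ is killed by $\Car$, so it is exact. This proves the claim.

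The sheaf $d_m\tom^{q-1}$ surjects onto $B\omega^q$. By \eqref{cartier}, $Z\omega^{q-1}$ is generated by exact forms and by $p$-th powers times symbols, so its sections lift to closed sections $\zeta$ of $\tom^{q-1}$. The kernel therefore consists of the forms $d_m(\zeta+\theta\wedge\zeta')=\theta\wedge(m\zeta-d\zeta')$. This gives the exact sequence.

For the limit, use the sequence
\[
 0\to U^{pm}\to\pi^{pm}Z\tOm^q\xrightarrow{1-\Car}\pi^m\tOm^q\to0 .
\]
In a basis of symbols, surjectivity amounts to solving $b^p-b=a$ in $\pi^m\OO$, which Hensel's lemma allows. The last two terms are coherent on $\XX$, the middle one through Frobenius. By proper base change their cohomology on $Y$ is their cohomology on $\XX$, which is finitely generated over $\OO_K$. The transition maps are multiplication by $\pi$ for these module structures, so the derived limits vanish.
\end{proof}

For $p>0$, generation by symbols makes $M_n^r\to M_1^r$ surjective. So there are exact triangles $\cS_{n-1}\to\cS_n\to\cS_1$. There are similar triangles for $\cV_n$. Thus $\fU/p$ is the cohomology of the fiber of $\cS_1\to\cV_1$. In both characteristics $M_1^r\to\cL_r/p$ is onto, and its kernel is $U^1$ because $\cL_r/p$ embeds in $\tom^r$.

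\begin{proposition}\label{kunneth}
The map $A\otimes_BB^t\to A^t$ is an isomorphism. Equivalently, $T(A)\simeq T^t$.
\end{proposition}

\begin{proof}
The equivalence follows from \eqref{weights}. Assume by induction that $T(A)\simeq T^t$ in weights $<r$. Consider pairs $\fg\to\fG$ consisting of a $B$-module with $\fg(0)=0$ and a $B$-linear map to an $A$-module. Call such a pair \emph{good} if $(A\otimes_B\fg)(r)\to\fG(r)$ is an isomorphism.

The fiber of $A\otimes_BB^t\to A^t$ is the cone of $A\otimes_B\fu\to\fU$. By the remark after \eqref{triangle}, we must therefore show that $\fu\to\fU$ is good. Good pairs are stable under shifts, extensions and direct summands. The complexes $T(A)(r-a)$ with $a\ge1$ are perfect by Proposition~\ref{chow}, so by \eqref{weights} good pairs are also stable under limits.

Lemma~\ref{hodge} provides good pairs. Let $t\ge1$, let $\fg$ be $F$ in weight and degree $t$, and let $\fG=R\Gamma(Y,\omega^{*-t})$, with $A$ acting through $\dlog$. This pair is good. For $p>0$ we may replace $\omega$ by $Z\omega$ or by $\omega/B\omega$, and $F$ by $\bar F$. The pair $\Z/p\to R\Gamma(\bar Y,\omega^{*-t}_{\log})$ is also good.

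If $p>0$, both sides of the map in question are derived $p$-complete, so it suffices to show that $\fu/p\to\fU/p$ is good.

\emph{Characteristic $p$.} Filter by the $U^m$. By Lemma~\ref{charp} the filtrations are complete. For $p\mid m$ both graded pieces are acyclic. For $p\nmid m$ they form the good pair $F\theta\to R\Gamma(Y,\theta\wedge Z\omega^{*-1})$.

\emph{Mixed characteristic.} By \eqref{weights} again, Galois cohomology over $F$ preserves good pairs, so we may take cohomology on $\bar Y$. Let $K'=K^{\ur}(\mu_p)$, with Galois group $\Delta$ of order prime to $p$. Filter $\cS_1$ by the ideals $(\tau_{\le q-t}\cS_1(q))_q$. In weight $q$, the graded pieces of the fiber of $\cS_1\to\cV_1$ are then, up to shift,
\[
 U^1M_1^q\qquad\text{and}\qquad(M_1'^{\,q-t}\otimes\mu_p^{\otimes t})^\Delta\quad(t\ge1).
\]
The latter are direct summands of $M_1'^{\,*-t}$. Apply Theorem~\ref{bkh} to $\XX$ and to $\Spec\OO_K$. The sheaves $\omega^q/Z\omega^q\simeq B\omega^{q+1}$ are acyclic. What remains is a finite extension of the good pairs formed with $\omega/B\omega$ and $\omega_{\log}$, each with a positive shift in weight.

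\emph{Residue characteristic $0$.} Filter by the powers of $\pi$. For $m\ge1$ the $m$-th graded piece of $\fu$ is $F\theta$, in weight $1$. That of $\fU(r)$ is $R\Gamma(Y,(\tom^{\ge r},d_m))$, which is the fiber of a connecting map
\[
 \partial_m:R\Gamma(Y,\omega^{\ge r})\to R\Gamma(Y,\omega^{\ge r-1}).
\]
Since $d_m=d+m\theta\wedge{}$, the difference $\partial_m-\partial_0$ is $m$ times the inclusion. Symbols are closed forms, so Lemma~\ref{hodge} gives
\[
 H^*(Y,\omega^{\ge r})=\bigoplus_{q\ge r}H^*(T^t(q))\otimes F .
\]
Goodness means that $\partial_m$ becomes an isomorphism after dividing its target by the summand $q=r-1$. Now $\dlog$ maps \eqref{ext} to the extension defining $\partial_0$. Hence $\partial_0$ sends the $q$-th summand to the $(q-1)$-st. The map in question is therefore triangular with diagonal entries $m$, and it is invertible.
\end{proof}

\section{Lifting motivic classes}\label{sec:lift}

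We need a map $\cZ(r)\to\cS_n(r)$ compatible with the map to $\chi(r)$. In equal characteristic Lemma~\ref{equal} provides it. In mixed characteristic we use a weaker vanishing statement, together with a depth property of the target.

\begin{lemma}\label{support}
For $c\ge1$, the sheaf $\cH^{r+c}(\cZ(r))$ has zero stalks at the points of codimension $\le c$ in $Y$.
\end{lemma}

\begin{proof}
Let $\fo$ be the strict henselization of $\XX$ at a point $y$ of codimension $e$ in $Y$. The scheme $U=\Spec\fo[1/\pi]$ has dimension $e$. By the coniveau spectral sequence, $H^{r+c}(U,\Z(r))$ vanishes for $c>e$. For $c=e$ it is generated by classes supported at a single point $\mathfrak p$ of codimension $e$. We show that such a class is zero if $e\ge1$.

Lift a separating transcendence basis of $k(y)/F$ to functions $t$, and let $\OO'$ be the strict henselization of $\OO_K[t]_{(\pi)}$, with fraction field $K'$. Complete the $x_a$ by functions $z$ to a regular system of parameters. Then $\fo$ is the henselization at the origin of
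\[
 \fo_0=\OO'[x_1,\dots,x_m,z]/(x_1\cdots x_m-\pi),
\]
and $\Spec\fo_0[1/\pi]$ is open in $\mathbb A^e_{K'}$. The prime $\mathfrak p_0=\mathfrak p\cap\fo_0$ has height $e$, so it is a closed point of $\mathbb A^e_{K'}$. The domain $\fo_0/\mathfrak p_0$ is quasi-finite over the henselian ring $\OO'$ and has nonempty special fiber. It is therefore finite and local, and $\fo/\mathfrak p_0\fo=\fo_0/\mathfrak p_0$.

So $\mathfrak p$ is the only point of $U$ over $\mathfrak p_0$, and it has the same residue field. By excision, a class supported at $\mathfrak p$ is pulled back from $H^{r+e}(\mathbb A^e_{K'},\Z(r))=H^{r+e}(K',\Z(r))=0$.
\end{proof}

Call a bounded below complex $\cN$ on $Y$ \emph{deep} if $H^a_Z(U,\cN)=0$ whenever $U$ is \'etale over $Y$, $Z\subset U$ is closed, and $a<\operatorname{codim}Z$. A deep complex lies in degrees $\ge0$.

\begin{lemma}\label{rigid}
If $\cN$ is deep, the space of maps $\cZ(r)\to\cN[-r]$ is discrete, and such a map is determined by its effect on $\cH^r$. The same holds with $\cZ(r-1)[-1]$ in place of $\cZ(r)$.
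\end{lemma}

\begin{proof}
Let $\mathcal G$ be a sheaf with zero stalks in codimension $\le c$. Each section of $\mathcal G$ is supported on a closed set of codimension $>c$. So $\mathcal G$ has a left resolution by sums of sheaves $g_!\Z_Z$, with $g:U\to Y$ \'etale and $\operatorname{codim}Z>c$. It follows that $\operatorname{Ext}^a(\mathcal G,\cN)=0$ for $a\le c$.

By Lemma~\ref{support}, $\operatorname{Hom}(\tau_{>r}\cZ(r),\cN[-r-a])$ therefore vanishes for $a\ge0$. The group $\operatorname{Hom}(\tau_{\le r}\cZ(r),\cN[-r-a])$ vanishes for $a>0$, and for $a=0$ it is $\operatorname{Hom}(\cH^r\cZ(r),\cH^0\cN)$. The last statement follows by shifting.
\end{proof}

\begin{lemma}\label{deep}
In mixed characteristic, $\cV_n(r)[r]$ and $(\tau_{>r}\psi_n(r))[r]$ are deep.
\end{lemma}

\begin{proof}
Deepness is an \'etale-local condition. It passes to extensions, direct summands, shifts by $[-1]$, and kernels of surjections of deep sheaves. The $\omega^q$ are deep, being locally free on a Cohen--Macaulay scheme. The sheaf $Z\omega^q$ is the kernel of $\omega^q\to B\omega^{q+1}$. So \eqref{cartier} and descending induction on $q$ show that $Z\omega^q$, $B\omega^q$ and $\omega^q_{\log}$ are deep. So are $\omega^q/Z\omega^q\simeq B\omega^{q+1}$ and $\omega^q/B\omega^q$, which is an extension of $B\omega^{q+1}$ by $\omega^q$.

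By Theorem~\ref{bkh}, $\cL_r/p$ and all the $M_1'^q$ are deep. The cohomology sheaves of $\psi_1(r)$ are summands of the $M_1'^q$ for $K'=K^{\ur}(\mu_p)$. This settles $n=1$. The general case follows by induction, since $\psi_n$, $\cS_n$ and $\cV_n$ all form exact triangles in $n$.
\end{proof}

\begin{proposition}\label{lift}
There is a canonical map $R\Gamma(X,\Z(r))\to A(r)$ lifting the natural map to $A^t(r)$. If $p>0$, it also lifts the \'etale cycle maps modulo $p^n$. It commutes with multiplication by elements of $K^\times$.
\end{proposition}

\begin{proof}
In equal characteristic, Lemma~\ref{equal} gives ring maps $\cZ(r)\to\cH^r(\cZ(r))[-r]\to\cS_n(r)$, the second being $\dlog$. The two resulting maps to $\cV_n(r)$ agree, because they agree on symbols. This gives all the assertions.

In mixed characteristic, the space of maps $\cZ(r)\to\tau_{>r}\psi_n(r)$ is contractible by Lemmas~\ref{rigid} and~\ref{deep}. So the cycle map $\cZ(r)\to\psi_n(r)$ has a contractible space of lifts to $\cS_n(r)$. We now have two maps $\cZ(r)\to\cV_n(r)$, one through $\cS_n(r)$ and one through $\chi(r)$. They agree on $\cH^r$, by the definition of $\cS_n\to\cV_n$. By the same two lemmas, the space of homotopies between them is contractible. Contractibility persists in the limit over $n$, and taking cohomology gives the map to $A(r)$.

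For $c\in K^\times$, multiplying by $c$ before or after this map gives two solutions of the same lifting problem with source $\cZ(r-1)[-1]$. They agree by the last statement of Lemma~\ref{rigid}.
\end{proof}

\begin{remark}
Assumption~\ref{tate} was not used in this section or in the definition of $A$. So Definition~\ref{def} makes sense for every projective strictly semi-stable $\XX$. The assumption serves only to compute the target.
\end{remark}

\section{The relation with the \'etale regulators}\label{sec:etale}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
We work with $\Lambda=\Z/l^n$. All constructions are compatible in $n$, and we pass to the limit at the end. Let $R\Psi\Lambda$ be the nearby cycles on $\bar Y$, and let $\epsilon$ be the projection from the \'etale to the Nisnevich site. Put
\[
 \Fil_j=\begin{cases}R\Gamma(\bar Y_{\et},\tau_{\le j}R\Psi\Lambda)&\text{if }l=p,\\
 R\Gamma(\bar Y_{\mathrm{Nis}},\tau_{\le j}R\epsilon_*R\Psi\Lambda)&\text{if }l\ne p.\end{cases}
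\]
The twists $\Fil_r(r)$ form a graded ring $A_\Lambda$ with $G$-action. For $\Spec\OO_K$ it is $B_\Lambda=(\Lambda(r))_{r\ge0}$, which acts on $A_\Lambda$ through the transition maps of the filtration. Hence
\[
 (A_\Lambda\otimes_{B_\Lambda}\Lambda)(r)=\gr_r^{\Fil}(r),\qquad
 (A_\Lambda\otimes_{B_\Lambda}B_{\Lambda,\le1})(r)=(\Fil_r/\Fil_{r-2})(r).
\]

There is an equivariant ring map $A\to A_\Lambda$ over $B\to B_\Lambda$, with $G$ acting trivially on $A$ and $B$. For $l=p$ it comes from $\cS_n$. For $l\ne p$ it comes from the \'etale realization \cite{CD} of $\chi(r)$, which factors uniquely through $\tau_{\le r}$ by Proposition~\ref{local}. In both cases its composite with the map of Proposition~\ref{lift} lifts the cycle map, and $B(1)\to B_\Lambda(1)$ is the Kummer map. The functoriality of \eqref{triangle} now gives the square and the morphism of triangles, once we know that
\[
 \gamma:C_r^\bullet[-2r]\otimes\Lambda=T(A)(r)\otimes\Lambda\to\gr_r^{\Fil}(r)
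\]
is an isomorphism. We prove this and compare $\gamma$ with \cite{RX1}.

\emph{The case $l\ne p$.} Put $L=i^*Rj_*\Lambda$, formed over $K^{\ur}$. Rapoport and Zink \cite{RZ} represent $R\Psi\Lambda$ by the total complex of
\begin{equation}\label{rz}
 (\tau_{>0}L)(1)[1]\to(\tau_{>1}L)(2)[2]\to\cdots .
\end{equation}
The arrows, and the map from $L$, are cup product with $\pi$. Their weight filtration is \eqref{Q} with $\tau_{\le m}$ in place of $P_m$, and $\cH^m(L)=\Lambda(-m)_{\bar Y^{(m)}}$.

Write $\cH^q_Z=R^q\epsilon_*\Lambda(q)$ on a scheme $Z$. Its stalk at $y$ is the Galois cohomology of $k(y)$, which is the same for $\bar Y$ and for all strata through $y$. As in Proposition~\ref{local}, $R^q\epsilon_*(\tau_{>k}L)(q)$ therefore has graded pieces $\cH^{q-m}_{\bar Y^{(m)}}$ for $m>k$, and the analogue of \eqref{cech} is exact. So applying $R^r\epsilon_*$ to each term of \eqref{rz} gives a complex that is exact in positive degrees.

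It follows that $\Fil$ is obtained by truncating $R\epsilon_*$ of each term. It also follows that $\gamma$ is induced by the Galois symbol, mapping $\cE_r^\bullet$ to this complex compatibly with $Q$. (The symbol of $-1$ vanishes over $\bar F$.) On $\gr^Q$ we get the cycle maps $CH^a(Y_I)\otimes\Lambda\to R\Gamma(\bar Y_I,\cH^a)[a]$, which are isomorphisms by Assumption~\ref{tate}. Thus $\gamma$ is an isomorphism.

Moreover, $\gr_j^{\Fil}\gr^Q_{-i}$ is $C^i_j\otimes\Lambda(-j)$, in the single degree $i+2j$. So $\Fil$ is, up to renumbering, the d\'ecalage of $Q$. Its spectral sequence is the weight spectral sequence from $E_2$ on, and $\gamma$ is the identification by cycle classes used in \cite[\S4]{RX1}.

\emph{The case $l=p$.} We may assume $n=1$ to prove that $\gamma$ is an isomorphism. Let $K'/K^{\ur}$ be finite. We now know that $T(A)=T^t$ in all weights. So Theorem~\ref{bkh} and Lemma~\ref{hodge} show, as in the proof of Proposition~\ref{kunneth}, that
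\[
 A\otimes_B\bigl(K^M_*(K')/p\bigr)\to R\Gamma(\bar Y,M_1'^{\,*})
\]
is an isomorphism, where $K^M_*(K')/p$ is the ordinary quotient. The colimit of these maps over $K'$ is $\gamma$.

In \cite[\S\S5--6]{RX1} the filtration is that of the vanishing cycles spectral sequence, which is $\Fil$. Its graded pieces are identified in two steps: by Hyodo's symbol map $R^r\Psi\Lambda(r)\to W_n\omega^r_{\log}$, and by the cycle classes in Mokrane's weight spectral sequence \cite{Mo}. The composite of $\gamma$ with the symbol map is induced by $\dlog:\cF_r\to W_n\omega^r$. As in Lemma~\ref{hodge}, this extends to a filtered map from $\cE_r^\bullet$ to Mokrane's resolution $(W_n\tom^{r+k+1}/P_k)_k$, and on the graded pieces it gives the cycle classes. So the identifications agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{root}]
The differentials in the spectral sequence of $\Fil$ are equivariant maps between different Tate twists, so their images are torsion. In case (1) they vanish. Then the cohomology of $\Fil_j$ embeds in that of $X_{\bar K}$, and $M'_l=H^k(\Fil_r/\Fil_{r-2})(r)$. By Theorem~\ref{main}(3), this is the stated extension and its class is $\nt$.

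The $G$-invariants of $H^{k+1}(\Fil_r)(r)$ embed in $T_r^{k+1-2r}\otimes\Z_l$. So the class of $\alpha$ in $H^{k+1}(\Fil_r)(r)$ vanishes if and only if $\cl(\alpha)=0$, and also if and only if $\alpha$ is homologically trivial. These conditions hold by hypothesis if $k+1=2r$, and by the injectivity of $N$ otherwise. Hence $u$ exists.

The Hochschild--Serre spectral sequence for $\Fil_r(r)$ now gives a class in $H^1(G,\Fil_rM_l(r))$ lifting $\reg_l(\alpha)$. The lift is unique, since $(M_l/\Fil_rM_l)(r)$ has no invariants. By the commutative square, its image in $H^1(G,M'_l)$ is the Kummer class of $u$.

In case (2), the same argument with $\Q_l$-coefficients shows that $\cl(\alpha)$ is torsion, so it is killed by $n$. The cokernel of $T^i_j\otimes K^\times\to T^i_j(K^\times)$ is $\operatorname{Tor}(T^{i+1}_j,K^\times)$, which is also killed by $n$. So $u$ exists for $n^2\alpha$, and the rest of the argument is unchanged.
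\end{proof}

\begin{remark}
In equal characteristic, the ring $S$ attached to $\Spec\OO_K$ vanishes in weights $\ge2$. So $A\to S$ factors through $D(A)$. In characteristic $p$, $\reg(\alpha)$ therefore determines the class of $\alpha$ in $H^{k+1}_{\et}(X,\Z_p(r))$. In residue characteristic $0$ it determines the class of $\alpha$ in the cohomology of $\tOm^{\ge r}$.
\end{remark}

\section{$K_2$ of Mumford curves and P\'al's regulator}

Let $K$ be a local field of either characteristic, and let $X$ be a curve. Assumption~\ref{tate} then says that the components of $Y$ are projective lines over $F$ meeting in rational points. Let $\Gamma$ be the dual graph. We have $C_2^\bullet=0$, and $C_1^\bullet$ is the chain complex of $\Gamma$. So $\HH^2(\XX,\Z(2))=T_1^{-1}(K^\times)$ is the group $\cH(\Gamma,K^\times)$ of harmonic cochains.

For invertible functions on an oriented annulus, P\'al defines a symbol $t(f,g)$ as a limit of products of tame symbols. It is bimultiplicative and satisfies the Steinberg relation. For a constant $c$ one has $t(c,f)=c^{\deg f}$, where $\deg$ is the degree on the annulus. If $|f-1|<1$, then $|t(f,g)-1|<1$ \cite[Theorems 2.2 and 3.6]{Pal}. Evaluating $t$ on the annulus of each edge gives $\reg_P:\HM^2(X,\Z(2))\to\cH(\Gamma,K^\times)$.

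\begin{theorem}\label{pal}
With matching conventions for orienting edges and annuli, $\reg=\reg_P$.
\end{theorem}

\begin{proof}
Fix an edge $e$, with node $y$ given by $xx'=\pi$. Let $E$ be the fraction field of the strict henselization of $\XX$ at $y$. Each element of $E^\times$ is invertible on some annulus $\rho<|x|<1$. This gives Galois-equivariant maps
\[
 \deg:E^\times\to\Z,\qquad t:K_2(E)\to K^{\ur\times}.
\]
Since $t(c,f)=c^{\deg f}$, they form a map of $K_*^M(K^{\ur})$-modules.

If $f\equiv1$ at the generic point of the branch $x'=0$, then $|f-1|<1$ for $\rho$ close to $1$. So $\deg$, and $t$ modulo principal units, factor through the quotient of $K_*^M(E)$ by such $f$. This quotient receives the stalk of $\cL_*$ at $y$. Likewise, the stalk of $M_n^*$ maps to $K_*^M(E)/p^n$, on which $\deg$ and $t$ are defined modulo $p^n$.

We thus obtain compatible module maps from $A^t$, $S$ and $V$. Their targets are the weight $\le1$ quotients of the corresponding rings for $\Spec\OO_K$, shifted by one in weight and in degree. Here we use that the system $\mu_{p^n}(K^{\ur})$ is pro-zero. On the fiber product we get a $B$-linear map from $A$ to the same shift of $B_{\le1}$.

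This map sends the image of $\alpha\in\HM^2(X,\Z(2))$ to $\reg_P(\alpha)(e)$. Indeed, that holds by construction in $K^\times/(1+\fm)$ and in the $p$-adic completion of $K^\times$, and $K^\times$ embeds in the product of these two groups.

Being $B$-linear, the map factors through $D(A)$. On $D(2)=T(A)(1)\otimes K^\times[-1]$ it is $\deg\otimes\mathrm{id}$. Finally, the $e$-th coordinate on $T(A)(1)=C_1^\bullet[-2]$ is induced by $\cF_1\to\gr_2^P\cL_2$, $f\mapsto\{-\pi,f\}$. At $y$ this kills units and $\pi$ and sends $x$ to $\pm1$. So it equals $\deg$ for one of the two orientation conventions. Hence $\reg(\alpha)(e)=\reg_P(\alpha)(e)$.
\end{proof}

\end{document}
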